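\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Non-vanishing Modulo $\ell$ of Class Group Twists\\
via Small Split Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We twist the $L$-function of a semistable elliptic curve by the class
group characters of an imaginary quadratic field of discriminant $-D$,
and count the central values which are units at a prime $\ell$. When the
root number is $+1$, and $\ell$ is neither Eisenstein nor a divisor of
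the class number, we find at least $\exp(c\log D/\log\log D)$ such
values, in place of the earlier $(\log D)^{1-\ep}$. A similar bound
holds for Heegner points modulo $\ell$.
\end{abstract}

\section{Introduction}
Let $E$ be a semistable elliptic curve over $\Q$, of conductor $M$, and
let $K$ be an imaginary quadratic field of discriminant $-D$, where $D>4$
is coprime to $M$. We denote the class group by $\Cl(K)$ and its order by
$h$. Put $M=M^-M^+$, where the primes dividing $M^-$ are inert in $K$ and
those dividing $M^+$ are split, and suppose that $M^-$ has an odd number
of prime factors. Then for each character $\chi$ of $\Cl(K)$ the
Rankin--Selberg $L$-function $L(s,E,\chi)$ has root number $+1$. A formula
of Gross \cite{Gross} provides a period $\Omega>0$, depending only on $E$
and $M^-$, for which
\[\cL(\chi)=\frac{\sqrt{D}\,L(1,E,\chi)}{\Omega}\]
is an algebraic integer. The period is specified in (\ref{Om}) below.

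Now take a prime $\ell$ and a valuation $v$ of $\overline{\Q}$ above
$\ell$. We call $\ell$ \emph{Eisenstein} if it divides $\#E(\F_q)$ for
every prime $q\nmid M$. There are only finitely many Eisenstein primes.
The problem of horizontal non-vanishing modulo $\ell$ is to estimate
\[N_\ell(K)=\#\{\chi:\,v(\cL(\chi))=0\}\]
from below as $K$ varies. When $\ell$ is not Eisenstein and does not
divide $h$ one would expect that $N_\ell(K)\gg h$, and in particular that
\begin{equation}\label{power}
N_\ell(K)\gg D^\delta
\end{equation}
for some $\delta>0$.

If one asks only that $\cL(\chi)\ne0$, then a bound of the form
(\ref{power}) is known, by work of Michel and Venkatesh \cite{MV}. They
compare the average of the central values with an upper bound for each
one, and this gives no information about $v(\cL(\chi))$. Non-vanishing
modulo $\ell$ is well understood in the vertical setting, where $K$ is
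fixed and the conductor of $\chi$ is a growing prime power, thanks to
Vatsal \cite{Vatsal} and Cornut \cite{Cornut}. For the horizontal problem
the best result of which we are aware is that of Burungale, Hida and Tian
\cite{BHT}. Under suitable hypotheses on $\ell$, which include
$\ell\nmid h$, they obtain a lower bound of order $(\log D)^{1-\ep}$.
(They do not need $E$ to be semistable.) We shall prove a bound which
exceeds every power of $\log D$.

\begin{theorem}\label{LT}
Let $E$ and $K$ be as above, with $D$ sufficiently large in terms of $M$.
Then for every prime $\ell$ which is not Eisenstein, there are at least
\begin{equation}\label{bound}
\exp\left(\frac{\log D}{600\log\log D}\right)
\end{equation}
characters $\chi$ of $\Cl(K)$ for which $v(\cL(\chi))\le 2v(h)$. In
particular, if $\ell\nmid h$ then (\ref{bound}) is a lower bound for
$N_\ell(K)$.
\end{theorem}

This falls short of (\ref{power}), which remains open, by the factor
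$\log\log D$ in the exponent. We have not tried to optimize the constant
600. Note that the threshold for $D$ is independent of $\ell$.

There is a companion result for root number $-1$. Here all the primes
dividing $M$ split in $K$, and a modular parametrization $X_0(M)\to E$
yields a Heegner point $y_K\in E(H)$, where $H$ is the Hilbert class field
of $K$.

\begin{theorem}\label{HT}
Let $E$ be an optimal semistable elliptic curve of conductor $M$. Let
$\ell\nmid\varphi(M)$ and $p\nmid 6\ell M$ be primes such that $\ell$
divides $\#E(\F_{p^2})$. Suppose that $p$ is inert in $K$, that every
prime factor of $M$ splits in $K$, and that $D$ is sufficiently large in
terms of $M$ and $p$. Then the conjugates of $y_K$ over $K$ span a
subspace of $E(H)/\ell E(H)$ whose dimension is at least (\ref{bound}).
\end{theorem}
\bigskip

Both theorems come from a statement in which $E$ plays no part. Let
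$M=M^-M^+$ be square-free, where $M^-$ is a product of an odd number of
primes inert in $K$, and $M^+$ is a product of split primes. Let $B$ be
the definite quaternion algebra over $\Q$ of discriminant $M^-$. We may
embed $K$ in $B$, and choose an Eichler order $R\subset B$ of level $M^+$
containing $\mathcal{O}_K$. Using a hat to denote the tensor product with
$\widehat{\Z}$, we then have a natural map of finite sets
\[x:\;\Cl(K)=K^\times\backslash\widehat{K}^\times/
\widehat{\mathcal{O}}_K^\times\;\longrightarrow\;
X=B^\times\backslash\widehat{B}^\times/\widehat{R}^\times .\]

\begin{theorem}\label{RT}
Let $D$ be sufficiently large in terms of $M$. Suppose that
$q_1,\ldots,q_k$ are distinct primes which split in $K$ and do not divide
$M$, and that
\[q_1\cdots q_k\le D^{1/23}.\]
Then for any field $\F$ and any non-constant function $f:X\to\F$, the
matrix
\begin{equation}\label{mat}
\big(f(x(ab))\big)_{a,b\in\Cl(K)}
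\end{equation}
has rank at least $2^k$.
\end{theorem}

To prove this we choose a prime ideal above each $q_i$, and form the $2^k$
products of subsets of these. The corresponding columns of (\ref{mat})
come from functions on a single class set, of level $M^+q_1\cdots q_k$.
There they are linearly independent by Ihara's lemma, and the level is
small enough for $\Cl(K)$ to map onto the whole class set.

The ingredients have been used before in other combinations. The link
between non-vanishing twists and independent translates appears in
Burungale and Hida \cite{BuH}. Cornut \cite{Cornut} and Vatsal
\cite{Vatsal} pass to a higher level, and apply Ihara's lemma, in order to
handle translation by ramified primes. The surjectivity is a form of Duke's
theorem \cite{Duke}, which we prove in the manner of Michel \cite{Michel}
and of Liu, Masri and Young \cite{LMY}. Lastly, small split primes serve as
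a source of independent ideal classes in the work of Ellenberg and
Venkatesh \cite{EV} on torsion in class groups. Our gain comes from taking
the level to be a product of very many such primes, so that it has almost
as many divisors as its size permits. By the same token the standard upper
bound for the divisor function shows that Theorem \ref{RT} cannot yield
(\ref{power}).
\bigskip

We therefore need a supply of very small split primes. Let $\chi_K$ be the
quadratic character attached to $K$, and call $K$ \emph{good} if at least
$(\log D)^2$ primes $q\le(\log 2D)^{17}$ split in $K$.

\begin{lemma}\label{SP}
If $D$ is sufficiently large, and $L(s,\chi_K)$ has no zeros with
$\mathrm{Re}(s)>\tfrac78$, then $K$ is good. Moreover, without any
information on zeros, all but $O(Y^{4/5})$ of the fields with $D\le Y$ are
good.
\end{lemma}

The recent preprint of OpenAI \cite{OAI} shows that no Dirichlet
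$L$-function vanishes in the half-plane $\mathrm{Re}(s)>\tfrac78$. Thus
$K$ is good whenever $D$ is large, and we obtain the following.

\begin{corollary}\label{cor}
If $D$ is sufficiently large in terms of $M$, then for any field $\F$ and
any non-constant $f:X\to\F$ the rank of (\ref{mat}) is at least
(\ref{bound}).
\end{corollary}

Indeed, we may take $k=\lfloor\log D/(391\log\log 2D)\rfloor$ in Theorem
\ref{RT}, since $391=17\times23$, and we have $391/\log 2<600$.

This is our only use of \cite{OAI}. If one prefers not to rely on it, then
Corollary \ref{cor} and Theorems \ref{LT} and \ref{HT} still hold for all
good fields, and hence with $O(Y^{4/5})$ exceptions $D\le Y$. The proof of
Theorem \ref{RT} is independent of \cite{OAI}. It appeals to Siegel's
theorem, so that our thresholds for $D$ are ineffective as they stand.

\section{Raising the Level --- Proof of Theorem \ref{RT}}\label{RL}
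Write $Q=q_1\cdots q_k$ and $N=M^+Q$. Thus $N$ is square-free and all its
prime factors split in $K$. In this section the implied constants may
depend on $M$ and $\ep$.

For each prime $q\mid N$ we identify $B_q$ with $M_2(\Q_q)$ in such a way
that $K_q$ becomes the algebra of diagonal matrices. A lattice in $\Q_q^2$
which is stable under $\mathcal{O}_K$ then has the form
$q^i\Z_q\oplus q^j\Z_q$. After rescaling the two coordinates, and
interchanging them if necessary, we may therefore suppose that
$R_q=M_2(\Z_q)$ for $q\mid Q$, and that $R_q=I_q$ for $q\mid M^+$, where
\[I_q=M_2(\Z_q)\cap t_qM_2(\Z_q)t_q^{-1},\qquad
t_q=\begin{pmatrix}1&0\\0&q\end{pmatrix}.\]
We regard $t_q$ as an element of $\widehat{K}^\times$, with component 1
away from $q$, and put $t_d=\prod_{q\mid d}t_q$ for $d\mid N$.

For $n\mid N$ let $R(n)$ be the order whose completion is $I_q$ for
$q\mid n$, is $M_2(\Z_q)$ for $q\mid N/n$, and is $R_q$ for all other $q$.
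This is an Eichler order of level $n$ which contains $\mathcal{O}_K$. We
set
\[X(n)=B^\times\backslash\widehat{B}^\times/\widehat{R}(n)^\times,\]
so that $X(M^+)=X$, and we view functions on $X(n)$ as functions on
$\widehat{B}^\times$. If $\phi$ is a function on $X(n)$ and $d\mid N/n$,
then
\[\phi_d(y)=\phi(yt_d)\]
defines a function on $X(nd)$, and hence on $X(N)$.

The first step is an iterated form of Ihara's lemma.

\begin{lemma}\label{ihara}
If $f:X\to\F$ is non-constant, then the constant function $1$ and the
functions $f_d$ for $d\mid Q$ are linearly independent over $\F$.
\end{lemma}

\begin{proof}
We use induction on the number of prime factors of $Q$, the case $Q=1$
being the hypothesis. Let $Q=qQ'$. A linear relation may be written as
\begin{equation}\label{rel}
\Phi(y)+\Psi(yt_q)=c\qquad(y\in\widehat{B}^\times),
\end{equation}
where $\Phi$ and $\Psi$ are combinations of the $f_d$ with $d\mid Q'$. Both
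$\Phi$ and $\Psi$ are right invariant under $U=\widehat{R}(M^+Q')^\times$,
which contains $\GL_2(\Z_q)$. By (\ref{rel}) the function $\Phi$ is also
right invariant under $t_q\GL_2(\Z_q)t_q^{-1}$. These two subgroups of
$\GL_2(\Q_q)$ generate a group containing $\SL_2(\Q_q)$.

Let $y\in\widehat{B}^\times$, and let $u\in\widehat{B}^\times$ have reduced
norm 1. By strong approximation \cite[Chapter 28]{Voight} we can write
$u=bs\,yu'y^{-1}$ with $b\in B^\times$, $s\in\SL_2(\Q_q)$ and $u'\in U$.
Since $y^{-1}sy\in\SL_2(\Q_q)$ it follows that
\[\Phi(uy)=\Phi(sy)=\Phi(y\cdot y^{-1}sy)=\Phi(y).\]
Thus $\Phi(y)$ depends only on the reduced norm of $y$. The reduced norm
maps $B^\times$ onto $\Q_{>0}$ and $U$ onto $\widehat{\Z}^\times$, and
$\widehat{\Q}^\times=\Q_{>0}\widehat{\Z}^\times$. Hence $\Phi$ is constant,
and then so is $\Psi$. By the induction hypothesis all the coefficients in
$\Phi$ and $\Psi$ vanish, whence $c=0$ too.
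\end{proof}

We next recall the facts we need about complex-valued functions on $X(n)$.
For $y\in X(n)$ let $w_y$ be half the order of
$B^\times\cap y\widehat{R}(n)^\times y^{-1}$. Then $1\le w_y\le 12$, and
Eichler's mass formula \cite[Chapter 25]{Voight} gives
\begin{equation}\label{mass}
m(n):=\sum_{y\in X(n)}w_y^{-1}
=\frac{1}{12}\prod_{p\mid M^-}(p-1)\prod_{q\mid n}(q+1)\ll n^{1+\ep}.
\end{equation}
We take inner products and norms with respect to the invariant probability
measure on $B^\times\backslash\widehat{B}^\times$. A point $y\in X(n)$ then
has measure $1/(w_ym(n))$.

Let $g$ be a normalized newform of weight 2 for $\Gamma_0(M^-n)$, where
$n\mid N$. By the Jacquet--Langlands correspondence there is a non-zero
function $\phi$ on $X(n)$, unique up to scaling, such that
$T_q\phi=a_q(g)\phi$ for all primes $q\nmid M^-n$. Let $V_g$ be the span of
the functions $\phi_d$ for $d\mid N/n$. Then the space of functions on
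$X(N)$ is the orthogonal direct sum of the constants and the various spaces
$V_g$.

We use Gross's formula in the version given by Cai, Shu and Tian
\cite[Theorem 1.2]{CST}. Since $D>4$ is coprime to $M^-n$, it states that
for each character $\chi$ of $\Cl(K)$ we have
\begin{equation}\label{gross}
L(1,g,\chi)=\frac{8\pi^2(g,g)}{\sqrt{D}\,m(n)\|\phi\|^2}
\Big|\sum_{a\in\Cl(K)}\chi(a)\phi(a)\Big|^2 .
\end{equation}
Here $(g,g)$ is the integral of $|g|^2$ over a fundamental domain for
$\Gamma_0(M^-n)$, with respect to Lebesgue measure, and $\phi(a)$ is the
value of $\phi$ at any idele representing $a$.

\begin{lemma}\label{onto}
If $Q\le D^{1/23}$, and $D$ is sufficiently large in terms of $M$, then the
natural map $\Cl(K)\to X(N)$ is surjective.
\end{lemma}

\begin{proof}
Consider the linear functional
\[P(\psi)=\sum_{a\in\Cl(K)}\psi(a)\]
on functions $\psi:X(N)\to\mathbb{C}$. We first estimate its norm on one of
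the spaces $V_g$. Let $n$ and $\phi$ be as above, with $\|\phi\|=1$. Since
$t_d\in\widehat{K}^\times$, multiplication by $t_d$ permutes $\Cl(K)$, and
so $P(\phi_d)=P(\phi)$ for every $d\mid N/n$.

The function $\phi$ is a pure tensor in an irreducible unitary
representation of $\widehat{B}^\times$, and is fixed by $\GL_2(\Z_q)$ for
$q\mid N/n$. The relation $T_q\phi=a_q(g)\phi$ shows that
$\langle\phi_q,\phi\rangle=\rho_q$, where $\rho_q=a_q(g)/(q+1)$. The Gram
matrix of the $\phi_d$ is therefore
\[G=\bigotimes_{q\mid N/n}\begin{pmatrix}1&\rho_q\\ \rho_q&1\end{pmatrix}.\]
Here $|\rho_q|\le 2\sqrt{q}/(q+1)\le\tfrac23\sqrt2$. If $\mathbf{1}$ is the
vector whose entries are all 1, we conclude that
\begin{equation}\label{old}
\|P|_{V_g}\|^2=|P(\phi)|^2\,\mathbf{1}^TG^{-1}\mathbf{1}
=|P(\phi)|^2\prod_{q\mid N/n}\frac{2}{1+\rho_q}
\le 35^{\omega(N)}|P(\phi)|^2 .
\end{equation}

Taking $\chi$ to be trivial in (\ref{gross}) we have
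\[|P(\phi)|^2=\frac{\sqrt{D}\,m(n)}{8\pi^2(g,g)}\,
L(1,g)L(1,g\otimes\chi_K).\]
We now use three known estimates. Hoffstein and Lockhart \cite{HL} show
that $(g,g)\gg n^{1-\ep}$. The convexity bound is
$L(1,g)\ll n^{1/4+\ep}$. Finally, since the level of $g$ is coprime to $D$,
the hybrid subconvexity bound of Blomer and Harcos \cite[Theorem 2]{BH}
implies that
\[L(1,g\otimes\chi_K)\ll n^{1/2+\ep}D^{3/8+\ep}.\]
As $n\le N\ll D$, these combine with (\ref{mass}) and (\ref{old}) to give
\[\|P|_{V_g}\|^2\ll N^{3/4}D^{7/8+\ep}\]
for any $\ep>0$. The number of forms $g$ is at most $\#X(N)\le12m(N)$.
Hence if $P_0$ is the restriction of $P$ to the functions of mean zero, we
have
\begin{equation}\label{P0}
\|P_0\|^2\ll N^{7/4}D^{7/8+\ep}.
\end{equation}

Suppose now that some $y\in X(N)$ is not in the image of $\Cl(K)$. Let
$\psi$ be its characteristic function, and let $\mu\gg N^{-1-\ep}$ be its
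measure. Then
\[0=P(\psi)=h\mu+P_0(\psi-\mu),\qquad \|\psi-\mu\|^2\le\mu,\]
so that $h^2\mu\le\|P_0\|^2$. Siegel's bound $h\gg D^{1/2-\ep}$ and
(\ref{P0}) then lead to
\[D^{1/8-\ep}\ll N^{11/4}\ll D^{11/92}\]
for every $\ep>0$. Since $\tfrac{11}{92}<\tfrac18$, this is impossible when
$D$ is large.
\end{proof}

To complete the proof of Theorem \ref{RT}, let $b_d\in\Cl(K)$ be the class
of $t_d$, for $d\mid Q$. The column of (\ref{mat}) indexed by $b_d$ is the
pull-back to $\Cl(K)$ of the function $f_d$ on $X(N)$. By Lemma \ref{onto}
a linear relation between these columns would hold on all of $X(N)$, and by
Lemma \ref{ihara} it must therefore be trivial. Thus (\ref{mat}) has $2^k$
independent columns.

\section{Central Values and Heegner Points --- Proofs of Theorems
\ref{LT} and \ref{HT}}
We deal first with Theorem \ref{LT}. Let $g$ be the newform attached to
$E$, and let $f$ be the corresponding Hecke eigenfunction on $X$, scaled so
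that its values are integers with highest common factor 1. The period is
then defined by
\begin{equation}\label{Om}
\Omega=\frac{8\pi^2(g,g)}{\sum_{y\in X}f(y)^2/w_y}.
\end{equation}
This does not depend on the choice of $R$, since all Eichler orders of
level $M^+$ in $B$ are locally conjugate. If we put
\[F(a)=f(x(a))\qquad\mbox{and}\qquad
P_\chi=\sum_{a\in\Cl(K)}\chi(a)F(a),\]
then (\ref{gross}) becomes $\cL(\chi)=P_\chi P_{\overline{\chi}}$.

We claim that the two factors differ by a root of unity. Choose
$j\in B^\times$ with $jtj^{-1}=\overline{t}$ for all $t\in K$. We may write
$j^{-1}=sw$, where $s\in\widehat{K}^\times$ and $w$ normalizes
$\widehat{R}$, as one sees by working at each prime in turn. If $q\mid M^-$
then all of $B_q^\times$ normalizes $R_q$. If $q\mid M^+$ then $j^{-1}$ is
anti-diagonal in the coordinates of Section \ref{RL}, and is therefore a
diagonal matrix times
$\left(\begin{smallmatrix}0&1\\q&0\end{smallmatrix}\right)$, which
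normalizes $I_q$. For any other $q$ we have $R_q=\mathrm{End}(\Lambda)$ for
a lattice $\Lambda$. Both $\Lambda$ and $j^{-1}\Lambda$ are free of rank one
over $\mathcal{O}_K\otimes\Z_q$, so that $j^{-1}\Lambda=s_q\Lambda$ for some
$s_q\in K_q^\times$, and we can take $s_q=1$ for almost all $q$.

Right translation by $w$ permutes $X$ and commutes with $T_q$ for
$q\nmid M$. It therefore sends $f$ to $\pm f$. Thus
$f(\overline{t})=f(tj^{-1})=\pm f(ts)$ for $t\in\widehat{K}^\times$, or in
other words $F(a^{-1})=\pm F(as)$. It follows that
$P_{\overline{\chi}}=\pm\overline{\chi}(s)P_\chi$, as claimed, and hence
that
\begin{equation}\label{square}
v(\cL(\chi))=2v(P_\chi).
\end{equation}

Next we observe that $f$ is non-constant modulo $\ell$. For otherwise it
would be congruent to a non-zero constant, and the relation $T_qf=a_q(g)f$
would give $a_q(g)\equiv q+1\pmod{\ell}$ for all $q\nmid M$. This would mean
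that $\ell$ was Eisenstein. Corollary \ref{cor} therefore shows that the
rank of the matrix $(F(ab))$ modulo $\ell$ is at least (\ref{bound}).

Let $S$ be the set of characters for which $v(P_\chi)\le v(h)$, and put
\[F_S(a)=\frac1h\sum_{\chi\in S}P_\chi\overline{\chi}(a).\]
The same sum taken over all $\chi$ equals $F(a)$, and each omitted term has
positive valuation. Hence the values of $F_S$ are integral at $v$, and are
congruent to those of $F$ modulo the maximal ideal. The matrix $(F_S(ab))$
is a sum of $\#S$ matrices of rank one, so that all its minors of size
$\#S+1$ vanish. The corresponding minors of $(F(ab))$ are then divisible by
$\ell$. Thus $\#S$ is at least (\ref{bound}), and Theorem \ref{LT} follows
from (\ref{square}).
\bigskip

For Theorem \ref{HT} we apply Corollary \ref{cor} with $p$ and $M$ in the
roles of $M^-$ and $M^+$. Let $\pi:X_0(M)\to E$ be the optimal
parametrization, and let $z\in X_0(M)(H)$ be the Heegner point for which
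$y_K=\pi(z)$. The prime $p\mathcal{O}_K$ is principal, and so splits
completely in $H$. We fix a prime of $H$ above it, whose residue field is
then $\F_{p^2}$.

We use two standard facts, both of which are discussed by Cornut
\cite{Cornut}. The first is Deuring's correspondence. The reduction of $z$
is supersingular, and its endomorphism ring is an Eichler order
$R\supset\mathcal{O}_K$ of level $M$ in the definite quaternion algebra of
discriminant $p$. The supersingular points of $X_0(M)$ in characteristic
$p$ are defined over $\F_{p^2}$, and may be identified with $X$ in such a
way that $\sigma_a(z)$ reduces to $x(a)$. Here $a\mapsto\sigma_a$ is the
Artin isomorphism from $\Cl(K)$ to $\mathrm{Gal}(H/K)$, suitably normalized.
The second fact, a consequence of Ihara's theorem \cite{Ihara}, is that the
differences of supersingular points generate a subgroup of
$J_0(M)(\F_{p^2})$ whose index divides $\varphi(M)$.

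Choose a non-zero homomorphism $\lambda:E(\F_{p^2})\to\F_\ell$, and let
$f:X\to\F_\ell$ be the restriction of $\lambda\circ\pi$ to the supersingular
points. Since $E$ is optimal the kernel of $\pi_*:J_0(M)\to E$ is connected,
and it remains so modulo $p$ by Zariski's connectedness theorem. Lang's
theorem then shows that $\pi_*$ is surjective on $\F_{p^2}$-points. As
$\ell\nmid\varphi(M)$, it follows from the second fact that $f$ is
non-constant.

Now suppose that $\sum_bc_b\sigma_b(y_K)\in\ell E(H)$ for certain integers
$c_b$. We apply $\sigma_a$, reduce at our chosen prime, and then apply
$\lambda$, to find that
\[\sum_{b\in\Cl(K)}c_bf(x(ab))=0\]
for every $a\in\Cl(K)$. Thus every relation between the conjugates of $y_K$
in $E(H)/\ell E(H)$ is also a relation between the columns of (\ref{mat}).
The dimension of their span is therefore at least the rank of that matrix,
which proves the theorem.

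\section{Proof of Lemma \ref{SP}}
Both parts are routine. For the first we put $y=(\log 2D)^{17}$. If
$L(s,\chi_K)$ has no zeros with $\mathrm{Re}(s)>\tfrac78$, the explicit
formula \cite[Chapter 19]{Dav} yields
\[\sum_{n\le y}\chi_K(n)\Lambda(n)\ll y^{7/8}(\log Dy)^2=o(y).\]
Proper prime powers contribute $O(y^{1/2})$ to this sum, and
$\sum_{q\mid D}\log q\le\log D$. By the Prime Number Theorem we therefore
have
\[2\sum_{\substack{q\le y\\ \chi_K(q)=1}}\log q\sim y,\]
which is more than enough.

For the second part it suffices to consider $Y/2<D\le Y$, with $Y$ large.
This time let $y=(\log Y)^{17}$, let $n$ be the number of odd primes up to
$y$, and put
\[T(m)=\sum_{2<q\le y}\left(\frac{-m}{q}\right),\qquad
r=\left\lfloor\frac{\log Y}{4\log y}\right\rfloor .\]
We expand $T(m)^{2r}$ as a sum over $2r$-tuples of primes. At most
$(2rn)^r$ of the tuples have a square product. Each of the others produces a
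non-principal character to a modulus at most $y^{2r}\le Y^{1/2}$. Hence
\[\sum_{m\le Y}T(m)^{2r}\le Y(2rn)^r+n^{2r}Y^{1/2}.\]
Since $8r/n=(\log Y)^{-16+o(1)}$ and $r\sim\log Y/(68\log\log Y)$, the
number of $m\le Y$ with $|T(m)|\ge n/2$ is at most
\[Y(8r/n)^r+4^rY^{1/2}=Y^{13/17+o(1)}\ll Y^{4/5}.\]
For each remaining $D$ we have $T(D)>-n/2$. As $D$ has $O(\log Y)$ prime
factors, at least $n/4-O(\log Y)$ primes $q\le y\le(\log2D)^{17}$ must split
in $K$. Thus $K$ is good, and the lemma follows.

\end{document}
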